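\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{float,tikz,enumitem}
\usepackage[nottoc]{tocbibind}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{quotagain}{Theorem \ref{thm:quotients}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\begin{center}
{\LARGE\bf Line patterns and lattices with no common overlattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
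\end{center}
\bigskip

\begin{abstract}
Shepherd showed that two free uniform lattices acting on a tree with fins cannot always be conjugated into a single uniform lattice.
We give a short proof, using an example whose fins are lines in the 8-regular tree.
The example is specified by five words in a free group, and the obstruction comes from counting elements whose order is a power of three.
\end{abstract}

\textbf{Keywords} trees with fins, uniform lattices, line patterns, Whitehead graphs
\medskip

\textbf{Mathematics Subject Classification} 20F65 (Primary) 20E08, 20E05 (Secondary)

\tableofcontents

\bigskip
\section{Introduction}

The free uniform lattices of a tree are governed by a theorem of Bass and Kulkarni.

\begin{thm}\label{thm:BK}\cite[Theorem 4.7]{BK}
If $T$ is a locally finite tree that admits a uniform lattice, then all the free uniform lattices in $\Aut(T)$ can be conjugated into one and the same uniform lattice.
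\end{thm}

This implies Leighton's Theorem on common finite covers of graphs \cite{Leighton}.
Woodhouse \cite{Woodhouse} extended Leighton's Theorem to graphs with fins, whose universal covers are trees with strips glued along a family of lines.
Allowing fins along arbitrary subtrees, Shepherd \cite[Theorem 1.3]{Shepherd} showed that Theorem \ref{thm:BK} has no such extension, even for two lattices at a time.
Our purpose is to give a simpler proof of his result, which is the first assertion below.

\begin{thm}\label{thm:main}
For some locally finite tree with fins $\bfX$ and some free uniform lattices $\G,\G'<\Aut(\bfX)$, a conjugate of $\G$ and a conjugate of $\G'$ never lie in a common uniform lattice of $\Aut(\bfX)$.
Moreover, one can take the underlying tree to be 8-regular and every fin to be a bi-infinite line.
\end{thm}

The fins in \cite{Shepherd} are finite branching trees. The second assertion therefore adds to what is proved there: the counter-example exists in Woodhouse's original setting.

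Shepherd's proof develops a generalisation of the Burger--Mozes universal groups, constructs two lattices on the 240-regular tree inside a universal group with local action $A_5\times C_{60}$, and then encodes that group by fins on a subdivision of the tree.
We keep his underlying strategy, which is to show that a common overgroup has a local action that is incompatible with finite stabilisers, but we carry it out directly on the fins.
In the free group on $a,b,c,d$, put $u=a^{-1}b$ and $v=c^{-1}d$. The two sets of words
\[
\{u,\ v,\ uv,\ uv^{-1}\}\qquad\text{and}\qquad\{u^2v^2uv^{-1}\}
\]
define isomorphic trees with fins, and so give two lattices acting on the same space.
The first lattice translates some fin by the shortest possible amount, and the second is transitive on the fins.
Both properties survive conjugation, so there is no need to keep track of conjugating elements.
Together they force a common overgroup to act with an element of order three on the incoming edges at each vertex, while its action on the outgoing edges is a 2-group. This cannot happen with finite stabilisers.

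The last step is a version of a known fact: the in-local and out-local actions of a finite vertex transitive digraph have orders with the same prime divisors (see Giudici, Glasby, Li and Verret \cite[Lemma 2.2]{GGLV}). It takes the place of the comparison of composition factors in \cite[Lemma 3.11]{Shepherd}.
We describe line patterns by Whitehead graphs, following Cashen and Macura, whose examples \cite[Section 6]{CM} include the patterns with complete Whitehead graph.
The proofs below do not rely on any of the results just cited.

The same space also gives \cite[Theorem 1.4]{Shepherd}, for which a separate example was used there.

\begin{thm}\label{thm:quotients}
The space $\bfX$ of Theorem \ref{thm:main} can be chosen so that every uniform lattice $\La<\Aut(\bfX)$ satisfies the following.
\begin{enumerate}
\item The natural map $\La\backslash\bfX\to\Aut(\bfX)\backslash\bfX$ is not injective.
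\item At some vertex $y$ of the underlying tree $T$, the group $\La_y$ induces strictly fewer permutations of the edges of $T$ at $y$ than $\Aut(\bfX)_y$ does.
\end{enumerate}
\end{thm}

Our words lie in the proper free factor $\langle u,v\rangle$, so their line patterns are not rigid in the sense of \cite{CM}. This suggests a special case of \cite[Question 1.6]{Shepherd}.

\begin{que}
Can the fins in Theorem \ref{thm:main} be chosen to form a rigid line pattern?
\end{que}

Section \ref{sec:prelim} fixes terminology. Section \ref{sec:patterns} contains the whole argument, phrased in terms of line patterns, and in Section \ref{sec:fins} we attach the fins and read off Theorems \ref{thm:main} and \ref{thm:quotients}.

\bigskip
\section{Preliminaries}\label{sec:prelim}

\begin{defn}(Uniform lattices)\\
A group of automorphisms of a locally finite tree or square complex is a \emph{uniform lattice} if its vertex stabilisers are finite and its quotient is compact. It is \emph{free} if it acts freely.
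\end{defn}

\begin{defn}(Line patterns and Whitehead graphs)\\
A \emph{line} in a tree $T$ is a subgraph homeomorphic to $\mathbb{R}$, and a \emph{line pattern} is a set $\cL$ of lines. The subgroup of $\Aut(T)$ preserving $\cL$ is denoted by $\Aut(T,\cL)$.

For a vertex $x$ of $T$, the vertices of the \emph{Whitehead graph} $W_x(\cL)$ are the edges of $T$ at $x$. Its edges are the lines of $\cL$ through $x$, each line joining the two edges at $x$ that it contains.
Thus, if $x$ is either endpoint of an edge $e$, the edges of $W_x(\cL)$ at the vertex $e$ form the set
\[\cL(e)=\{L\in\cL\mid e\subset L\}.\]
Every $g\in\Aut(T,\cL)$ induces an isomorphism $W_x(\cL)\to W_{gx}(\cL)$.
\end{defn}

\bigskip
\section{Line patterns}\label{sec:patterns}

From now on $F$ is the free group on $a,b,c,d$, acting on the left of its Cayley tree $T$.
For $x\in F$ and $s\in\{a,b,c,d\}$, the edge between $x$ and $xs$ is labelled $s$ and directed $x\to xs$. Each vertex then has four incoming and four outgoing edges.
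Let $K_4$ be the complete graph on four vertices, and let $\Theta$ be the graph with two vertices joined by three edges.

\begin{defn}(Admissible patterns)\label{defn:admissible}\\
A line pattern $\cL$ in $T$ is \emph{admissible} if every $W_x(\cL)$ is the disjoint union of a copy of $K_4$ on the incoming edges and two copies of $\Theta$ on the outgoing edges (Figure \ref{fig:W}).
A vertex $y$ of a line $L\in\cL$ is a \emph{sink} of $L$ if both edges of $L$ at $y$ are incoming, and in that case we call $(L,y)$ a \emph{flag}.
\end{defn}

\begin{figure}[H]
\centering
\begin{tikzpicture}[thick,dot/.style={circle,fill,inner sep=1.8pt}]
\node[dot,label=left:$a$] (A) at (0,1.6){};
\node[dot,label=left:$b$] (B) at (0,0){};
\node[dot,label=right:$c$] (C) at (1.6,1.6){};
\node[dot,label=right:$d$] (D) at (1.6,0){};
\draw (A)--(B) (A)--(C) (A)--(D) (B)--(C) (B)--(D) (C)--(D);
\node at (0.8,-0.7){incoming edges};
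\node[dot,label=left:$a$] (a) at (5,1.6){};
\node[dot,label=left:$b$] (b) at (5,0){};
\node[dot,label=right:$c$] (c) at (6.6,1.6){};
\node[dot,label=right:$d$] (d) at (6.6,0){};
\draw (a)--(b) (a) to[bend left=40] (b) (a) to[bend right=40] (b);
\draw (c)--(d) (c) to[bend left=40] (d) (c) to[bend right=40] (d);
\node at (5.8,-0.7){outgoing edges};
\end{tikzpicture}
\caption{\small The Whitehead graph of an admissible pattern, labelled as in Example \ref{exmp:words}.}\label{fig:W}
\end{figure}

An isomorphism between two such Whitehead graphs takes $K_4$ to $K_4$. So for admissible $\cL$, the group $\Aut(T,\cL)$ preserves the directions of edges and acts on the flags.
There are six flags at each vertex, one for each pair of incoming edges.

We need two lemmas. The first is a routine extension argument on a tree (compare \cite[Section 6]{CM} and \cite[Lemma 3.7]{Shepherd}).

\begin{lem}\label{lem:unique}
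If $\cL$ and $\cL'$ are admissible, then $g\cL=\cL'$ for some $g\in\Aut(T)$.
\end{lem}
\begin{proof}
The graphs $K_4$ and $\Theta$ are vertex transitive, and in each of them the stabiliser of a vertex induces all permutations of the three edges there. This gives the following.
\begin{itemize}
\item[$(*)$] If an edge $e$ at $y$ and an edge $e'$ at $y'$ are both incoming or both outgoing, then any bijection $\cL(e)\to\cL'(e')$ is induced by an isomorphism $W_y(\cL)\to W_{y'}(\cL')$ taking $e$ to $e'$.
\end{itemize}
We define vertices $gx$ and isomorphisms $\phi_x:W_x(\cL)\to W_{gx}(\cL')$ by working outwards from a vertex $x_0$. Put $gx_0=x_0$ and choose any $\phi_{x_0}$.
Suppose that $gx$ and $\phi_x$ are defined, and that an edge $e$ joins $x$ to a vertex $y$ further from $x_0$.
Let $gy$ be the endpoint of $e'=\phi_x(e)$ other than $gx$.
The edges $e,e'$ are both incoming or both outgoing at $x,gx$, and hence also at $y,gy$.
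By $(*)$ we can choose $\phi_y$ to agree with $\phi_x$ on $e$ and on $\cL(e)$.

The resulting map $g:T\to T$ acts on the edges at each vertex $x$ by the bijection $\phi_x$. It is therefore a covering map, and hence an automorphism.
For $L\in\cL$, the line $\phi_x(L)\in\cL'$ passes through $gx$, and by construction it is the same line for all vertices $x$ of $L$. So it equals $gL$.
Every line of $\cL'$ arises in this way, since each $\phi_x$ is surjective.
\end{proof}

The second lemma is the obstruction.

\begin{lem}\label{lem:three}
Let $\cL$ be admissible and let $\La<\Aut(T,\cL)$ have finite vertex stabilisers. Then there is a vertex $y$ such that $\La_y$ is not transitive on the six flags at $y$. In particular, $\La$ is not transitive on flags.
\end{lem}
\begin{proof}
Let $P(x)$ be the set of elements of $\La_x$ whose order is a power of 3.
The two copies of $\Theta$ divide the outgoing edges at $x$ into two pairs, and the permutations of these edges that respect this partition form a group of order 8.
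So the elements of $P(x)$ fix all the outgoing edges, which means that
\[P(x)\subseteq P(y)\quad\text{whenever }x\to y.\]
Choose $y$ with $|P(y)|$ as small as possible. Then $P(x)=P(y)$ for each edge $x\to y$, so the elements of $P(y)$ fix all the incoming edges at $y$.
As $P(y)$ contains a Sylow 3-subgroup of $\La_y$, the permutation group induced by $\La_y$ on the incoming edges has order prime to 3. It cannot be transitive on the six pairs of incoming edges.
\end{proof}

\begin{exmp}\label{exmp:words}
Put $u=a^{-1}b$ and $v=c^{-1}d$, and let
\[
S=\{u,\ v,\ uv,\ uv^{-1}\},\qquad S'=\{u^2v^2uv^{-1}\}.
\]
Each of these five words $w$ is cyclically reduced in $a,b,c,d$, so its axis $L_w\subset T$ is the line through $1$ that reads $\cdots www\cdots$. Define
\[
\cL=\{fL_w\mid f\in F,\ w\in S\},\qquad \cL'=\{fL_w\mid f\in F,\ w\in S'\}.
\]
We check that both patterns are admissible.

The five words have primitive, pairwise non-proportional images in the abelianisation $\mathbb{Z}^4$. Hence the $F$-stabiliser of $L_w$ is exactly $\langle w\rangle$, and the five axes lie in different $F$-orbits.
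The translates of $L_w$ through a vertex $x$ therefore correspond bijectively to the vertices of the circle $\langle w\rangle\backslash L_w$, that is, to the occurrences of two consecutive letters in the cyclic word $w$.
For $s,t\in\{a,b,c,d\}$, an occurrence of $s^{-1}t$ gives a line using the outgoing edges at $x$ labelled $s,t$, and an occurrence of $st^{-1}$ gives a line using the incoming edges labelled $s,t$.

Each of $S$ and $S'$ is made up of three blocks $u$ and three blocks $v^{\pm1}$.
The pairs of letters within these blocks give a copy of $\Theta$ on the outgoing edges $a,b$ and another on the outgoing edges $c,d$.
Read cyclically, $S$ and $S'$ also have the same six junctions between blocks:
\[
\begin{array}{l|cccccc}
\text{junction} & uu & uv & vv & vu & uv^{-1} & v^{-1}u\\ \hline
\text{pair of letters}\rule{0pt}{2.6ex} & ba^{-1} & bc^{-1} & dc^{-1} & da^{-1} & bd^{-1} & ca^{-1}
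\end{array}
\]
Every two-element subset of $\{a,b,c,d\}$ appears exactly once, so the junctions give a copy of $K_4$ on the incoming edges.
\end{exmp}

Combining the example with the two lemmas gives the line pattern form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:pattern}
Let $\cL$ be as in Example \ref{exmp:words}. There are subgroups $\G,\G'<\Aut(T,\cL)$, acting freely and cocompactly on $T$, such that any $\La<\Aut(T,\cL)$ containing $\Aut(T,\cL)$-conjugates of both is transitive on flags. Every such $\La$ has an infinite vertex stabiliser.
\end{thm}
\begin{proof}
Lemma \ref{lem:unique} gives $g\in\Aut(T)$ with $g\cL=\cL'$. Put $\G=F$ and $\G'=g^{-1}Fg$. Both groups preserve $\cL$, and both act freely and cocompactly on $T$. They have the following properties.
\begin{enumerate}
\item The sinks of $L_u$ are the vertices $u^n$ with $n\in\mathbb{Z}$, so $\langle u\rangle<\G$ preserves $L_u$ and is transitive on its sinks.
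\item The group $F$ is transitive on $\cL'$, so $\G'$ is transitive on $\cL$.
\end{enumerate}
Suppose that $\La$ contains $h\G h^{-1}$ and $k\G'k^{-1}$, where $h,k\in\Aut(T,\cL)$.
By (2), any flag can be moved by $k\G'k^{-1}$ to a flag on the line $hL_u$. By (1), the flags on this line are permuted transitively by $h\langle u\rangle h^{-1}$.
Hence $\La$ is transitive on flags, and the last assertion follows from Lemma \ref{lem:three}.
\end{proof}

\bigskip
\section{Trees with fins}\label{sec:fins}

We use the definitions of \cite[Section 4]{Shepherd}.

\begin{defn}(Trees with fins and their automorphisms)\\
Given a tree $X$ and a family of subtrees, glue a copy of $Y\times[0,1]$ to $X$ along $Y\times\{0\}$ for each member $Y$ of the family.
The resulting square complex $\bfX$ is a \emph{tree with fins}, with \emph{underlying tree} $X$ and \emph{fins} $Y\times\{1\}$.
The group $\Aut(\bfX)$ consists of the cubical automorphisms that map $X$ onto itself.
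\end{defn}

\begin{lem}\label{lem:fins}
Let $\bfX$ be the tree with fins defined by an admissible pattern $\cL$ in $T$. Then $\bfX$ is locally finite, and restriction to $T$ is an isomorphism $\Aut(\bfX)\to\Aut(T,\cL)$. A subgroup that acts freely and cocompactly on $T$ also does so on $\bfX$.
\end{lem}
\begin{proof}
Each vertex of $T$ lies on twelve lines, so $\bfX$ is locally finite and the projection $\bfX\to T$ is proper.
Any $g\in\Aut(T,\cL)$ extends to $\bfX$ by the maps
\begin{equation}\label{extend}
L\times[0,1]\to gL\times[0,1],\qquad (p,t)\mapsto(gp,t).
\end{equation}
Conversely, an element of $\Aut(\bfX)$ permutes the components $L\times(0,1]$ of $\bfX-T$, so its restriction $g$ to $T$ preserves $\cL$. Being cubical, it is given on each strip by (\ref{extend}).
The last assertion holds because the projection $\bfX\to T$ is proper and equivariant.
\end{proof}

The theorems of the introduction now follow.

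\begin{mainagain}
For some locally finite tree with fins $\bfX$ and some free uniform lattices $\G,\G'<\Aut(\bfX)$, a conjugate of $\G$ and a conjugate of $\G'$ never lie in a common uniform lattice of $\Aut(\bfX)$.
Moreover, one can take the underlying tree to be 8-regular and every fin to be a bi-infinite line.
\end{mainagain}
\begin{proof}
Take $\cL,\G,\G'$ from Theorem \ref{thm:pattern}, and let $\bfX$ be the tree with fins defined by $\cL$.
Lemma \ref{lem:fins} identifies $\Aut(\bfX)$ with $\Aut(T,\cL)$ and shows that $\G,\G'$ are free uniform lattices in $\Aut(\bfX)$.
By Theorem \ref{thm:pattern}, a subgroup containing conjugates of both has an infinite vertex stabiliser, so it is not a uniform lattice.
\end{proof}

\begin{quotagain}
The space $\bfX$ of Theorem \ref{thm:main} can be chosen so that every uniform lattice $\La<\Aut(\bfX)$ satisfies the following.
\begin{enumerate}
\item The natural map $\La\backslash\bfX\to\Aut(\bfX)\backslash\bfX$ is not injective.
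\item At some vertex $y$ of the underlying tree $T$, the group $\La_y$ induces strictly fewer permutations of the edges of $T$ at $y$ than $\Aut(\bfX)_y$ does.
\end{enumerate}
\end{quotagain}
\begin{proof}
Keep the same $\bfX$. The group $\Aut(\bfX)$ contains $\G$ and $\G'$, so it is transitive on flags by Theorem \ref{thm:pattern}, whereas $\La$ is not, by Lemma \ref{lem:three}.
Identifying each flag $(L,y)$ with the vertex $(y,1)$ of the fin $L\times\{1\}$ gives (1).
For (2), let $y$ be the vertex provided by Lemma \ref{lem:three}. Then $\Aut(\bfX)_y$ is transitive on the pairs of incoming edges at $y$, and $\La_y$ is not.
\end{proof}

\end{document}
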